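\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.75cm]{geometry}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}

\title[Complete and dense $n$-angulated subcategories]{A short proof
  of the classification of complete and dense $n$-angulated
  subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Bergh and Thaule that, for
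  odd $n$, the complete and dense $n$-angulated subcategories of an
  $n$-angulated category correspond to the subgroups of its
  Grothendieck group.  The proof constructs no auxiliary group.  It
  also settles the even case, where precisely the cofinal subgroups
  occur.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
Each distinguished triangle in a triangulated category imposes a
relation on the isomorphism classes of its vertices, and these
relations present the Grothendieck group.  By a theorem of Thomason
\cite[Theorem 2.1]{Thomason}, the category has exactly one dense
triangulated subcategory for each subgroup of this group.

In \cite{BerghThaule}, Bergh and Thaule extended the theorem to the
$n$-angulated categories of Geiss, Keller and Oppermann
\cite{GeissKellerOppermann}.  They assumed $n$ to be odd, and left the
even case open.  Versions for exact and extriangulated categories were
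later obtained by Matsui \cite{Matsui}, Zhu and Zhuang
\cite{ZhuZhuang}, and Enomoto and Saito \cite{EnomotoSaito}, and
Haugland \cite{Haugland} recovered the theorem of Bergh and Thaule
from one on $n$-exangulated categories, again for odd $n$.

The main point is to show that the class of an object in the
Grothendieck group decides whether the object lies in a given complete
and dense subcategory $\A$.  The earlier proofs do this through an
auxiliary structure.  Bergh and Thaule rebuild the Grothendieck group
from an equivalence relation defined by pairs of $n$-angles, and
Enomoto and Saito use the Grothendieck monoid.  The shortest route
known to us is Thomason's, which is followed in \cite{Matsui,
ZhuZhuang} and, in higher dimensions, in \cite{Haugland}.  There one
identifies objects that become isomorphic after adding objects of
$\A$, shows that the equivalence classes form a group, verifies the
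Euler relations in that group, and examines the kernel of the
resulting homomorphism from the Grothendieck group.

Here we dispense with the equivalence relation, the group and the
homomorphism.  An equation in the Grothendieck group amounts to an
isomorphism between two direct sums, involving the vertices of two
$n$-angles.  This isomorphism survives the addition of trivial
$n$-angles, so we may move both $n$-angles into $\A$ and then cancel.
The three-line lemma that moves them also provides the $n$-angulation
of the subcategory attached to a subgroup.  The two devices we use are
old.  Reading an equation in a free abelian group as an isomorphism is
the idea behind Heller's criterion \cite{Heller}.  Adding trivial
sequences is familiar from the cofinality lemma for exact categories
\cite[Lemma II.7.2]{Weibel}, and it is done for higher $n$, by
explicit formulas, in \cite{BerghThaule, Haugland}.  The
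simplification lies in applying the second device directly to the
outcome of the first.

Section \ref{sec:gdieck} contains the definitions, and Section
\ref{sec:classifying} the proof, which relies on nothing but the
axioms.  The parity of $n$ enters only in its last step, and in
Section \ref{sec:even} we modify that step to obtain the
classification for even $n$.

\section{$n$-angles and the Grothendieck group}
\label{sec:gdieck}
We fix an integer $n \geq 3$, and consider only categories whose
isomorphism classes of objects form a set.

Let $\Sigma$ be an automorphism of an additive category $\C$.  A
diagram
\begin{equation*}
  X_\bullet \colon \quad X_1 \xrightarrow{\alpha_1} X_2
  \xrightarrow{\alpha_2} \cdots \xrightarrow{\alpha_{n-1}} X_n
  \xrightarrow{\alpha_n} \Sigma X_1
\end{equation*}
is called an \emph{$n$-$\Sigma$-sequence} with \emph{vertices} $X_1,
\dots, X_n$; we put $X_{n+1} = \Sigma X_1$ and $\alpha_{n+1} = \Sigma
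\alpha_1$.  A morphism to a sequence $Y_\bullet$ with maps $\beta_i$
consists of maps $\varphi_i \colon X_i \to Y_i$ with
$\varphi_{i+1}\alpha_i = \beta_i\varphi_i$ for $1 \leq i \leq n$,
where $\varphi_{n+1} = \Sigma\varphi_1$.  Following
\cite{GeissKellerOppermann}, we call $(\C,\Sigma)$
\emph{$n$-angulated} when it is equipped with a class of such
sequences, the \emph{$n$-angles}, subject to the following axioms.
\begin{itemize}
\item[\textbf{(N1)}] (a) Isomorphic copies, finite direct sums and
  direct summands of $n$-angles are $n$-angles.

  \noindent (b) Each sequence $T \xrightarrow{1} T \to 0 \to \cdots
  \to 0 \to \Sigma T$ is an $n$-angle.

  \noindent (c) Every morphism occurs as the first map of an
  $n$-angle.
\item[\textbf{(N2)}] The sequence $X_\bullet$ is an $n$-angle
  precisely when its left rotation, the sequence with maps $\alpha_2,
  \dots, \alpha_n, (-1)^n\Sigma\alpha_1$, is one.
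\item[\textbf{(N3)}] For $n$-angles $X_\bullet$ and $Y_\bullet$, any
  pair $\varphi_1,\varphi_2$ with $\varphi_2\alpha_1 =
  \beta_1\varphi_1$ extends to a morphism $X_\bullet \to Y_\bullet$.
\item[\textbf{(N4)}] Some such extension has an $n$-angle as its
  mapping cone, the sequence with vertices $X_{i+1} \oplus Y_i$ and
  maps $\left[\begin{smallmatrix} -\alpha_{i+1} & 0\\ \varphi_{i+1} &
      \beta_i \end{smallmatrix}\right]$.
\end{itemize}

From now on $(\C,\Sigma)$ is $n$-angulated.  For an object $T$ and $1
\leq i \leq n-1$, let $D^i(T)$ be the sequence with $T \xrightarrow{1}
T$ in positions $i$ and $i+1$, and with all other vertices zero.  By
(N1)(b) and (N2) these are $n$-angles; we call them \emph{trivial}.
In particular, for all objects $C$ and $U$ we have the $n$-angle
\begin{equation}
  \label{eq:split}
  D^1(C) \oplus D^2(U) \colon \quad C \to C \oplus U \to U \to 0 \to
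  \cdots \to 0 \to \Sigma C.
\end{equation}

\begin{definition}
  \label{def:K0}
  Write $F(\C)$ for the free abelian group with basis the isomorphism
  classes $\langle C \rangle$ of objects of $\C$.  The
  \emph{Grothendieck group} $K_0(\C)$ is its quotient by $\langle 0
  \rangle$ and the \emph{Euler relations}
  \begin{equation*}
    \chi(X_\bullet) = \sum_{i=1}^n (-1)^{i+1} \langle X_i \rangle,
  \end{equation*}
  one for each $n$-angle $X_\bullet$.  The image of $\langle C
  \rangle$ is written $[C]$.
\end{definition}

For odd $n$, the element $\langle 0 \rangle$ is the Euler relation of
the zero $n$-angle, so this is the group defined in
\cite{BerghThaule}.  The Euler relations of \eqref{eq:split} and of
the left rotation of $D^1(C)$ read
\begin{equation}
  \label{eq:rules}
  [C \oplus U] = [C] + [U], \qquad [\Sigma C] = (-1)^n [C].
\end{equation}
Hence every element of $K_0(\C)$ is a difference of two classes of
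objects, and for odd $n$ it is the class of a single object.

\section{Classifying complete and dense subcategories}
\label{sec:classifying}
All subcategories are taken to be full and closed under isomorphisms.

\begin{definition}
  \label{def:sub}
  A subcategory $\A$ of $\C$ is
  \begin{enumerate}
  \item \emph{additive} if it contains $0$ and is closed under finite
    direct sums;
  \item \emph{$n$-angulated} if it is additive and $(\A,\Sigma)$ has
    an $n$-angulation for which the inclusion is an $n$-angulated
    functor, that is, preserves $n$-angles and commutes with $\Sigma$
    up to natural isomorphism;
  \item \emph{dense} if for each $C \in \C$ there is a $T \in \C$ with
    $C \oplus T \in \A$;
  \item \emph{complete} if every $n$-angle of $\C$ with $n-1$ vertices
    in $\A$ has all its vertices in $\A$.
  \end{enumerate}
\end{definition}

For an additive subcategory $\A$ and a subgroup $H$ of $K_0(\C)$, we
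put
\begin{equation*}
  \Image K_0(\A) = \{ [A] - [B] \mid A,B \in \A \}, \qquad
  \A_H = \{ C \in \C \mid [C] \in H \}.
\end{equation*}
The former is the subgroup of $K_0(\C)$ generated by the classes of
objects of $\A$.  When $\A$ is $n$-angulated, it is therefore the
image of $K_0(\A) \to K_0(\C)$.

Our only tool is the following lemma.

\begin{lemma}
  \label{lem:padding}
  Let $\A$ be a complete and dense additive subcategory of $\C$, and
  $X_\bullet$ an $n$-angle in $\C$.  Then there are objects $T_1,
  \dots, T_{n-1}$ such that the $n$-angle
  \begin{equation*}
    X_\bullet \oplus D^1(T_1) \oplus \cdots \oplus D^{n-1}(T_{n-1})
  \end{equation*}
  has all its vertices in $\A$.  If $X_1,X_2 \in \A$, we may take $T_1
  = T_2 = 0$.
\end{lemma}

\begin{proof}
  With $T_0 = T_n = 0$, the $i$th vertex is $X_i \oplus T_{i-1} \oplus
  T_i$.  For $i = 1, \dots, n-1$ in turn, use density to choose $T_i$
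  so that this object lies in $\A$, taking $T_i = 0$ whenever
  possible.  The last vertex then lies in $\A$ by completeness.
\end{proof}

We first apply the lemma to recover a subcategory from its subgroup.
For an $n$-angle $X_\bullet$, let $X_\odd$ and $X_\even$ denote the
direct sums of the vertices in odd and in even positions.

\begin{proposition}
  \label{prop:membership}
  Let $\A$ be a complete and dense additive subcategory of $\C$.  If
  $[C] \in \Image K_0(\A)$, then $C \in \A$.
\end{proposition}

\begin{proof}
  Write $[C] = [A] - [B]$ with $A,B \in \A$.  By Definition
  \ref{def:K0}, there are finitely many $n$-angles $X^j_\bullet$ and
  $Y^k_\bullet$ and an integer $m$ such that
  \begin{equation*}
    \langle C \rangle + \langle B \rangle + \sum_j \chi(X^j_\bullet)
    = \langle A \rangle + \sum_k \chi(Y^k_\bullet) + m \langle 0
    \rangle
  \end{equation*}
  in $F(\C)$.  Move each negative term to the opposite side.  As
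  $F(\C)$ is free, the two sides now list the same isomorphism classes
  with the same multiplicities.  Taking direct sums, and putting
  $X_\bullet = \bigoplus_j X^j_\bullet$ and $Y_\bullet = \bigoplus_k
  Y^k_\bullet$, we get
  \begin{equation}
    \label{eq:iso}
    C \oplus B \oplus X_\odd \oplus Y_\even \; \cong \; A \oplus
    X_\even \oplus Y_\odd.
  \end{equation}

  Adding $D^i(T)$ to $X_\bullet$ or to $Y_\bullet$ adds one copy of
  $T$ to each side of \eqref{eq:iso}.  By Lemma \ref{lem:padding}, we
  may thus assume that all vertices of $X_\bullet$ and $Y_\bullet$ lie
  in $\A$.  Then $U = B \oplus X_\odd \oplus Y_\even$ lies in $\A$,
  and so does $C \oplus U$ by \eqref{eq:iso}.  Completeness, applied
  to \eqref{eq:split}, gives $C \in \A$.
\end{proof}

The same lemma takes care of the opposite direction.

\begin{lemma}
  \label{lem:subgroup}
  Let $H$ be a subgroup of $K_0(\C)$ such that $\A_H$ is dense.  Then
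  $\A_H$ is a complete $n$-angulated subcategory of $\C$.
\end{lemma}

\begin{proof}
  By \eqref{eq:rules}, the subcategory $\A_H$ is additive and closed
  under $\Sigma$ and $\Sigma^{-1}$.  It is complete, since the Euler
  relation expresses the class of any vertex of an $n$-angle through
  the classes of the others.  As its $n$-angles we take those of $\C$
  with all vertices in $\A_H$, so that the inclusion preserves them.
  Apart from (N1)(c), the axioms concern only sequences that are given
  in $\A_H$ or built from its objects by $\oplus$ and $\Sigma^{\pm
    1}$, and maps between these.  They are therefore inherited from
  $\C$.  For (N1)(c), extend a morphism of $\A_H$ to an $n$-angle in
  $\C$ and apply Lemma \ref{lem:padding} with $T_1 = T_2 = 0$, which
  leaves the first map unchanged.
\end{proof}

The classification \cite[Theorem 4.6]{BerghThaule} follows at once.

\begin{theorem}
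  \label{thm:correspondence}
  Let $(\C,\Sigma)$ be an $n$-angulated category, with $n \geq 3$ odd.
  Then
  \begin{equation*}
    \A \longmapsto \Image K_0(\A) \qquad \text{and} \qquad H
    \longmapsto \A_H
  \end{equation*}
  are mutually inverse bijections between the complete and dense
  $n$-angulated subcategories of $\C$ and the subgroups of $K_0(\C)$.
\end{theorem}

\begin{proof}
  Let $H$ be a subgroup.  Since $[C \oplus \Sigma C] = 0$ for every
  object $C$, the subcategory $\A_H$ is dense, hence complete and
  $n$-angulated by Lemma \ref{lem:subgroup}.  Each element of $H$ is
  the class of an object, and that object lies in $\A_H$, so $\Image
  K_0(\A_H) = H$.  Conversely, let $\A$ be a complete and dense
  $n$-angulated subcategory, and put $H = \Image K_0(\A)$.  Then $\A
  \subseteq \A_H$ by definition, and $\A_H \subseteq \A$ by
  Proposition \ref{prop:membership}.
\end{proof}

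\section{The even case}
\label{sec:even}
Nothing in Section \ref{sec:classifying} before Theorem
\ref{thm:correspondence} depends on the parity of $n$.  What can fail
for even $n$ is the density of $\A_H$.  Call a subgroup $H$ of
$K_0(\C)$ \emph{cofinal} if for each object $C$ there is an object $T$
with $[C] + [T] \in H$; this says exactly that $\A_H$ is dense.  The
same condition appears for extriangulated categories in \cite[Theorem
B]{EnomotoSaito}.  For odd $n$ it always holds.

\begin{theorem}
  \label{thm:even}
  Let $(\C,\Sigma)$ be an $n$-angulated category, with $n \geq 3$
  arbitrary.  Then $\A \mapsto \Image K_0(\A)$ and $H \mapsto \A_H$
  are mutually inverse bijections between the complete and dense
  $n$-angulated subcategories of $\C$ and the cofinal subgroups of
  $K_0(\C)$.
\end{theorem}

\begin{proof}
  If $\A$ is such a subcategory and $H = \Image K_0(\A)$, then $\A =
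  \A_H$ by Proposition \ref{prop:membership}, and in particular $H$ is
  cofinal.  Conversely, let $H$ be cofinal.  By Lemma
  \ref{lem:subgroup}, the dense subcategory $\A_H$ is complete and
  $n$-angulated, and clearly $\Image K_0(\A_H) \subseteq H$.  Given $h
  = [C] - [C'] \in H$, choose $T$ with $C' \oplus T \in \A_H$.  Then
  $[C \oplus T] = h + [C' \oplus T]$ lies in $H$, so $C \oplus T \in
  \A_H$ and $h = [C \oplus T] - [C' \oplus T] \in \Image K_0(\A_H)$.
\end{proof}

The restriction to cofinal subgroups cannot be dropped for any even
$n$.

\begin{example}
  Let $n \geq 4$ be even, let $\C$ be the category of finite
  dimensional vector spaces over a field, and let $\Sigma$ be the
  identity.  As $n$-angles we take the sequences $X_1 \to \cdots \to
  X_n \to X_1$ that are exact at all $n$ vertices, read cyclically.
  Axioms (N1)(a), (N1)(b) and (N2) are clear, and (N1)(c) follows from
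  \begin{equation*}
    X_1 \xrightarrow{\alpha} X_2 \to \Coker \alpha \xrightarrow{0}
    \cdots \xrightarrow{0} \Ker \alpha \to X_1,
  \end{equation*}
  where any omitted vertices are zero.  Every $n$-angle is a direct
  sum of sequences $V \xrightarrow{1} V$ placed in cyclically adjacent
  positions $i,i+1$, and a morphism from such a summand to $Y_\bullet$
  is the same as a map $V \to Y_i$.  For (N3), take this map to be the
  restriction of $\varphi_i$ if $i = 1,2$, a lift of the restriction
  of $\varphi_1$ along $\beta_n$ if $i = n$, and zero otherwise.
  Axiom (N4) holds because the cone of a map of exact complexes is
  exact.

  In an $n$-angle, $\dim X_i$ is the sum of the ranks of the two maps
  at $X_i$.  Since $n$ is even, the alternating sum of the dimensions
  vanishes, and so dimension gives an isomorphism $K_0(\C) \cong \Z$.
  The cofinal subgroups are the $m\Z$ with $m \geq 1$, and the zero
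  subgroup comes from no dense subcategory.
\end{example}

\end{document}
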